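\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A short proof of the subriemannian deformation lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Omega(y)$ be the space of horizontal paths from $x$ to $y$ in a subriemannian manifold. Agrachev, Boarotto and Lerario showed that soft singular curves do not affect the weak homotopy type of the sublevel sets of the energy on $\Omega(y)$. We give a short, elementary proof of their theorem. The deformation comes from a single second-order iteration, which treats regular and singular curves alike. Of the three conditions defining softness we need only the failure of the Goh condition, and we reach the lower energy level exactly.
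\end{abstract}

\maketitle

\section{Introduction}

\subsection{Horizontal paths and their energy}
Let $M$ be a connected smooth manifold of dimension $m$, and let $\Delta\subset TM$ be a totally nonholonomic distribution of rank $d$ with a smooth scalar product. We assume that closed Carnot--Carath\'eodory balls are compact. This holds when $M$ is compact, which is the setting of \cite[Section 2.6]{ABL}.\footnote{Some assumption of this kind is necessary: after a closed ball is deleted from Euclidean space, points on opposite sides of it are joined by no geodesic. Numbered references to \cite{ABL} follow the arXiv version of March 2016.}

Fix $x\in M$ and put $I=[0,1]$. Let $\Omega$ be the space of horizontal curves $\gamma:I\to M$ that start at $x$ and have finite energy
\[
J(\gamma)=\frac12\int_0^1|\dot\gamma(t)|^2dt,
\]
with the $W^{1,2}$ topology. The endpoint map is $F(\gamma)=\gamma(1)$, and we write
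\[
\Omega(y)=F^{-1}(y),\qquad \Omega(y)^E=\Omega(y)\cap\{J\le E\}.
\]
If $y$ is a regular value of $F$, then $\Omega(y)$ is a Hilbert manifold, the critical points of $J$ on it are the normal geodesics, and the sets $\Omega(y)^E$ can be compared by a gradient flow \cite{BL}. In general $\Omega(y)$ contains critical points of $F$, the \emph{singular curves}, and this flow is not available.

A singular curve is \emph{Goh} if one of its abnormal lifts annihilates $\Delta^2=\Delta+[\Delta,\Delta]$ at all times (see Section \ref{sec:goh}). In \cite{ABL} a singular curve is called \emph{soft} if it has corank one, is not Goh, and is not a normal geodesic.

\subsection{The deformation lemma}
We fix $y\in M$ and $E_1\le E_2$, and make two assumptions.
\begin{itemize}
\item[(H1)] No curve in $\Omega(y)^{E_2}$ is Goh.
\item[(H2)] No normal geodesic in $\Omega(y)$ has energy in $[E_1,E_2]$.
\end{itemize}

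\begin{thm}[Deformation lemma]\label{thm:main}
Assume \emph{(H1)} and \emph{(H2)}. Let $X$ be a compact subset of a Euclidean space, for example a compact manifold, and let $f:X\to\Omega(y)^{E_2}$ be continuous. There is a homotopy $f_t:X\to\Omega(y)^{E_2}$ such that
\[
f_0=f,\qquad f_1(X)\subset\Omega(y)^{E_1},\qquad f_t(\theta)=f(\theta)\ \text{ if }J(f(\theta))\le E_1 .
\]
Consequently the inclusion $\Omega(y)^E\subset\Omega(y)^{E_2}$ is a weak homotopy equivalence for every $E\in[E_1,E_2]$.
\end{thm}

This contains the deformation lemma of Agrachev, Boarotto and Lerario \cite[Theorem 21]{ABL}. There all singular curves of energy at most $E_2$ are assumed soft, which implies (H1), and the level reached is $E_1+\epsilon$.

For $d\ge3$, Chitour, Jean and Tr\'elat proved that the rank $d$ distributions in an open dense set, for the Whitney $C^\infty$ topology, have no nonconstant Goh curves \cite[Corollary 2.5]{CJT}. This gives the generic form of the result, \cite[Theorem 1]{ABL}.

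\begin{cor}\label{cor:generic}
For a generic distribution of rank $d\ge3$, with any metric as above, the conclusions of Theorem \ref{thm:main} hold for all $y\ne x$ and all $E_1\le E_2$ satisfying \emph{(H2)}.
\end{cor}

\begin{remark}
The restriction $y\ne x$ is not written in \cite[Theorem 1]{ABL}, but the argument given there needs it too. When $\Delta\neq TM$ the constant curve in $\Omega(x)$ is both singular and normal, so it is never soft, and \cite{CJT} concerns only nonconstant curves. If $\Delta_x^2=T_xM$, the constant curve is not Goh and Corollary \ref{cor:generic} holds for $y=x$ as well. We make no claim for $y=x$ when $\Delta^2_x\ne T_xM$.
\end{remark}

\subsection{The method}
To lower the energy while keeping the endpoint, we must solve an equation $(F,J)(u)=\zeta$ continuously in finitely many parameters. Given an approximate solution, we try to move $(F,J)$ in the direction of the error. By compactness, either the first derivative does this at a definite rate, or the second derivative does so on a subspace of very large dimension. In such a subspace there is enough room to choose a direction continuously in the parameters. One step then reduces the error by a fixed factor, and we iterate.

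The proof in \cite{ABL} builds a cross-section near each soft curve from rescaled variations and a nonsmooth implicit function theorem. It uses a Palais--Smale gradient flow away from these curves, and glues the two constructions cell by cell. None of these steps is needed here. Apart from standard facts on differential equations and extremals, recalled in Section \ref{sec:prelim}, the proof of Theorem \ref{thm:main} is self-contained.

\begin{remark}[Earlier work]
The plan of deducing the deformation lemma from a fibration property of $J$ is that of \cite{ABL}. The fibration property of $F$ alone, without control of the energy, is in \cite{BL}. The passage from curves to controls follows \cite{LM}. Lemma \ref{lem:goh}, on which \cite{ABL} also relies, is the classical argument for the Goh condition \cite{AS}; we include its proof. The compactness argument of Lemma \ref{lem:alt} is of the kind applied to minimizers to prove Lipschitz regularity of the distance; see \cite{AL}, \cite[Chapter 12]{ABB} and, recently, \cite{RR}. That families of small dimension can avoid critical points of large index is a familiar principle of Morse theory (see for instance \cite{LS}), and Lemma \ref{lem:select} is an elementary instance of it. The iteration is modelled on the Lyusternik--Graves theorem \cite{Graves}, with a step borrowed from the curvilinear search of nonlinear optimization \cite{MS}.
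\end{remark}

\subsection{Structure of the paper}
Section \ref{sec:prelim} collects the classical material. Section \ref{sec:directions} finds the directions in which to move, and Section \ref{sec:implicit} carries out the iteration. The fibration property and Theorem \ref{thm:main} follow in Section \ref{sec:serre}. Section \ref{sec:appl} gives a minimax principle.

\section{Preliminaries}\label{sec:prelim}

\subsection{Curves and controls}
Embed $\Delta$ isometrically in a trivial Euclidean bundle $M\times\R^l$, and let $X_1,\dots,X_l$ be the orthogonal projections on $\Delta$ of the standard basis. Put $\U=L^2(I,\R^l)$. For $u\in\U$ let $\gamma_u\in\Omega$ be the solution of $\dot\gamma=\sum_iu_iX_i(\gamma)$ with $\gamma(0)=x$. It stays in the compact ball of radius $\|u\|$ about $x$, so it is defined on all of $I$. We write
\[
F(u)=\gamma_u(1),\qquad J(u)=\tfrac12\|u\|^2,\qquad \U(y)=\{u\in\U\mid F(u)=y\}.
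\]
The \emph{minimal control} of $\gamma\in\Omega$ is $\mu(\gamma)=(\langle\dot\gamma,X_i(\gamma)\rangle)_{i=1}^l$. The maps $u\mapsto\gamma_u$ and $\mu$ are continuous, and
\begin{equation}\label{eq:controls}
\gamma_{\mu(\gamma)}=\gamma,\qquad J(\mu(\gamma))=J(\gamma),\qquad J(\gamma_u)\le J(u).
\end{equation}

\subsection{The expansion of the endpoint map}
We recall the variation formula; see \cite[Chapter 2]{ASach} and \cite[Chapter 8]{ABB}. When the controls range in a bounded set, we may cut off the $X_i$ outside a compact set without changing the trajectories. Let $P_t$ be the flow of $\sum_iu_i(t)X_i$ from time $0$ to time $t$, and let $Y_i^t=(P_t^{-1})_*X_i$. Then $\gamma_{u+v}(t)=P_t(\alpha(t))$, where $\dot\alpha=\sum_iv_iY_i^t(\alpha)$ and $\alpha(0)=x$. For $a\in C^\infty(M)$ put $b=a\circ P_1$. Integrating the equation for $\alpha$ three times gives
\begin{equation}\label{eq:volterra}
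\begin{split}
a(F(u+v))={}&a(F(u))+\sum_j\int_0^1(Y_j^tb)(x)\,v_j(t)\,dt\\
&+\sum_{i,j}\iint_{0<\tau<t<1}(Y_i^\tau Y_j^tb)(x)\,v_i(\tau)v_j(t)\,d\tau\,dt+O(\|v\|^3).
\end{split}
\end{equation}
The two kernels are continuous in the time variables. By Gronwall's lemma, each space derivative of $P_t^{\pm1}$ is bounded uniformly for $u$ in a bounded set. Hence so are the kernels and the constant in the remainder. If $u_k\rightharpoonup u$ weakly, the flows converge with all their space derivatives, uniformly in $t$: apply the Arzel\`a--Ascoli theorem and pass to the limit in the integral equation. Hence the kernels converge uniformly.

Choose $a_1,\dots,a_m\in C^\infty(M)$ that restrict to coordinates centred at $y$ on a neighborhood $U$ of $y$. Set
\[
\Phi=(a_1,\dots,a_m)\circ F,\qquad \varphi=(\Phi,J):\U\to\R^{m+1},
\]
and write $L_u=d_u\varphi$ and $Q_u(v)=\frac12d_u^2\varphi(v,v)$. What we have recalled gives the following.

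\begin{prop}\label{prop:standard}
\emph{(i)} For $u$ and $v$ in bounded sets, $L_u$ and $Q_u$ are bounded, they are norm-continuous in $u$, and, uniformly,
\[
\varphi(u+v)=\varphi(u)+L_uv+Q_u(v)+O(\|v\|^3).
\]
\emph{(ii)} If $u_k\rightharpoonup u$, then $F(u_k)\to F(u)$, and $d_{u_k}\Phi\to d_u\Phi$ and $d^2_{u_k}\Phi\to d^2_u\Phi$ in norm.
\end{prop}

\subsection{Extremals and the Goh condition}\label{sec:goh}
Let $h_i:T^*M\to\R$ be evaluation on $X_i$. \emph{Normal geodesics} are the projections of the trajectories of the Hamiltonian $\frac12\sum_ih_i^2$. An \emph{abnormal lift} of $\gamma_u$ is a nonzero trajectory of the Hamiltonian $\sum_iu_i(t)h_i$ that lies over $\gamma_u$ and on which all the $h_i$ vanish.

Let $u\in\U(y)$ and $\lambda\in\R^m\simeq T_y^*M$, and take $a=\sum_i\lambda_ia_i$ in \eqref{eq:volterra}. The covectors $\lambda(t)=d_{\gamma_u(t)}(b\circ P_t^{-1})$ form the trajectory of $\sum_iu_i(t)h_i$ that ends at $\lambda$, and
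\begin{equation}\label{eq:lift}
(Y_j^tb)(x)=h_j(\lambda(t)),\qquad ([Y_i^t,Y_j^t]b)(x)=\langle\lambda(t),[X_i,X_j]\rangle .
\end{equation}
Thus the control $(d_u\Phi)^*\lambda$ has components $h_j(\lambda(t))$, and there are two standard consequences.
\begin{itemize}
\item[(N)] If $(d_u\Phi)^*\lambda=u$, then $\gamma_u$ is a normal geodesic and $u=\mu(\gamma_u)$. In particular $J(\gamma_u)=J(u)$.
\item[(A)] If $(d_u\Phi)^*\lambda=0$ and $\lambda\ne0$, then $\lambda(\cdot)$ is an abnormal lift of $\gamma_u$.
\end{itemize}

\begin{lemma}\label{lem:goh}
In case \emph{(A)}, if $\gamma_u$ is not Goh, then the form $\lambda\cdot d_u^2\Phi$ is positive definite on subspaces of every finite dimension $N$.
\end{lemma}

\begin{proof}
After renumbering the fields, $\langle\lambda(t_0),[X_1,X_2]\rangle>0$ for some $t_0<1$. For $c\in\R^N$ let
\[
\omega(s)=\sum_{k=1}^Nc_k\,(\cos2\pi ks,\ \sin2\pi ks,\ 0,\dots,0)\quad\text{for }s\in I,
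\]
extended by zero, and let $W(s)=\int_0^s\omega$. Since $W(0)=W(1)=0$, the matrix $\big(\int_0^1W_i\,\omega_j\big)$ is antisymmetric. Its $(1,2)$ entry is $\sum_kc_k^2/(4\pi k)$. Put $v(t)=\eta^{-1}\omega((t-t_0)/\eta)$. By \eqref{eq:volterra} and \eqref{eq:lift}, as $\eta\downarrow0$,
\[
\tfrac12\lambda\cdot d_u^2\Phi(v,v)\ \to\ \sum_{i,j}(Y_i^{t_0}Y_j^{t_0}b)(x)\int_0^1W_i\,\omega_j
=\langle\lambda(t_0),[X_1,X_2]\rangle\sum_{k=1}^N\frac{c_k^2}{4\pi k}.
\]
Both sides are quadratic forms in $c\in\R^N$, so the left one is positive definite for small $\eta$.
\end{proof}

\section{First and second order directions}\label{sec:directions}

In Sections \ref{sec:directions}--\ref{sec:serre} we assume (H1) and (H2). For $\delta\ge0$ put
\[
S_\delta=\{u\in\U(y)\mid E_1-\delta\le J(u)\le E_2+\delta\},\qquad
\mathcal N_\delta=\{u\in\U\mid \operatorname{dist}(u,S_\delta)\le\delta\}.
\]

\subsection{A uniform alternative}
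The two hypotheses are used only in the next lemma.

\begin{lemma}\label{lem:alt}
For every $N$ there is $\delta\in(0,1]$ with the following property. If $u\in\mathcal N_\delta$ and $p\in\R^{m+1}$ is a unit vector, then $F(u)\in U$ and at least one of the following holds:
\begin{itemize}
\item[(a)] $\|L_u^*p\|\ge\delta$;
\item[(b)] $p\cdot Q_u(v)\ge\delta\|v\|^2$ for all $v$ in some subspace of dimension $N$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that for each $k$ the property with $\delta=1/k$ fails at $u_k$ and $p_k=(\lambda_k,\nu_k)\in\R^m\times\R$. Along a subsequence, $u_k\rightharpoonup u$ and $p_k\to(\lambda,\nu)$. Since $u$ is also a weak limit of points of $S_{1/k}$, we have $F(u)=y$ and $J(u)\le E_2$. So for large $k$ we have $F(u_k)\in U$, and both (a) and (b) fail. In particular
\[
L_{u_k}^*p_k=(d_{u_k}\Phi)^*\lambda_k+\nu_ku_k\to0 .
\]
By Proposition \ref{prop:standard}(ii), $\nu_ku_k\to-(d_u\Phi)^*\lambda$ in norm.

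If $\nu\ne0$, then $u_k\to u$ in norm and $u=(d_u\Phi)^*(-\lambda/\nu)$. Thus $J(u)\in[E_1,E_2]$, and (N) contradicts (H2).

If $\nu=0$, then $|\lambda|=1$ and $(d_u\Phi)^*\lambda=0$. The curve $\gamma_u$ lies in $\Omega(y)^{E_2}$, so it is not Goh. By Lemma \ref{lem:goh}, $\lambda\cdot d^2_u\Phi$ is positive definite on a subspace of dimension $N$. The forms $p_k\cdot Q_{u_k}$ converge in norm to $\frac12\lambda\cdot d_u^2\Phi$, so (b) holds for large $k$. This is again a contradiction.
\end{proof}

\subsection{A continuous choice}
We use the same letter for a quadratic form and its symmetric bilinear form.

\begin{lemma}\label{lem:select}
Let $Z\subset\R^n$ be compact and let $(q_z)_{z\in Z}$ be a norm-continuous family of bounded quadratic forms on $\U$. Suppose that each $q_z$ is positive definite on some subspace of dimension $3^n$. Then there is a continuous map $e:Z\to\U$ with $\|e(z)\|=1$ and $q_z(e(z))>0$ for all $z$.
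\end{lemma}

\begin{proof}
By compactness there is $\kappa>0$ such that each $q_z$ is at least $\kappa\|\cdot\|^2$ on some subspace $V_z$ of dimension $3^n$. Consider the open cubes $\eta\,(k+(-1,1)^n)$, $k\in\mathbb Z^n$, and list those that meet $Z$ as $C_1,C_2,\dots$. Each cube meets at most $3^n-1$ others, and each point lies in at most $2^n$ cubes. Take $\eta$ so small that $\|q_z-q_{z'}\|<2^{-n}\kappa$ whenever $z,z'\in Z$ lie in a common cube.

Pick $z_j\in C_j\cap Z$. Choose successively unit vectors $e_j\in V_{z_j}$ such that
\[
q_{z_j}(e_i,e_j)=0\qquad\text{whenever } i<j \text{ and } C_i\cap C_j\ne\emptyset .
\]
This is possible because there are fewer than $3^n$ linear conditions. Let $(\chi_j)$ be a partition of unity on $Z$ subordinate to the cubes. At $z\in Z$, compare each term $q_z(e_i,e_j)$, $i\le j$, with $q_{z_j}(e_i,e_j)$. This gives
\[
q_z\Big(\sum_j\chi_j(z)e_j\Big)>\kappa\sum_j\chi_j(z)^2-2^{-n}\kappa\ge0,
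\]
where the last step is the Cauchy--Schwarz inequality. Normalize $\sum_j\chi_je_j$ to get $e$.
\end{proof}

\section{An implicit function theorem with parameters}\label{sec:implicit}

Fix $n$, and let $\delta$ be given by Lemma \ref{lem:alt} for $N=3^n+m+1$.

\begin{lemma}[One step]\label{lem:step}
There are constants $c\in(0,1)$ and $C>0$ with the following property. Let $Z\subset\R^n$ be compact and $0<r\le1$. Let $u:Z\to\mathcal N_\delta$ and $\zeta:Z\to\R^{m+1}$ be continuous, and suppose that $w=\zeta-\varphi(u)$ satisfies $|w|\le r$. Then there is a continuous $v:Z\to\U$, vanishing wherever $w$ does, such that
\[
\|v\|\le C\sqrt r,\qquad |\zeta-\varphi(u+v)|\le(1-c+C\sqrt r)\,r .
\]
\end{lemma}

\begin{proof}
Let $B\ge1$ bound the norms of $L_u$ and $Q_u$ on $\mathcal N_\delta$, and put
\[
K=\frac{B+\delta}{\delta^2},\qquad D=B+KB^2,\qquad \sigma=\frac{\delta}{2D^2},\qquad c=\frac{\sigma\delta}{8}.
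\]
Where $|w|\le r/2$ we set $v=0$, and both estimates hold. It remains to work on the compact set $Z'=\{|w|\ge r/2\}$. There we write $p=w/|w|$, $L=L_{u(z)}$ and $Q=Q_{u(z)}$.

\emph{The direction.} Consider the continuous family of quadratic forms
\[
q_z(e)=p\cdot Q(e)+\big(K\|L^*p\|^2-\delta/2\big)\|e\|^2-r^{-2}|Le|^2,\qquad z\in Z'.
\]
In case (a) of Lemma \ref{lem:alt}, $q_z$ is positive definite on $\ker L$, by the choice of $K$. In case (b), it is positive definite on the intersection of $\ker L$ with the subspace given there, and this intersection has dimension at least $3^n$. So Lemma \ref{lem:select} provides continuous unit vectors $e=e(z)$ with $q_z(e)>0$. The vector $\xi=Q(e)+KLL^*p$ satisfies $|\xi|\le D$, and $q_z(e)>0$ says that $p\cdot\xi>\delta/2+r^{-2}|Le|^2$. Hence
\begin{equation}\label{eq:direction}
p\cdot\xi>\delta/2,\qquad |Le|\le\sqrt D\,r .
\end{equation}

\emph{The step.} On $Z'$ put
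\[
s=\sigma\,(|w|-r/2),\qquad v=\sqrt s\;e+sKL^*p .
\]
Since $s=0$ where $|w|=r/2$, the map $v$ is continuous on $Z$. Since $s\le r\le1$, we have $\|v\|\le(1+KB)\sqrt r$. By Proposition \ref{prop:standard}(i) and the bound on $Le$ in \eqref{eq:direction},
\[
\varphi(u+v)-\varphi(u)=\sqrt s\,Le+sKLL^*p+sQ(e)+O(r^{3/2})=s\xi+O(r^{3/2}),
\]
with a constant independent of $Z$, $u$, $\zeta$ and $r$. From $p\cdot\xi>\delta/2$ and $sD^2\le\delta|w|/2$ we get
\[
|w-s\xi|^2\le|w|^2-s\delta|w|+s^2D^2\le|w|^2-\tfrac12s\delta|w|\le\big(|w|-s\delta/4\big)^2 .
\]
Therefore $|w-s\xi|\le(1-2c)|w|+cr\le(1-c)r$, and the lemma follows.
\end{proof}

\begin{prop}\label{prop:implicit}
There is $r_0>0$ with the following property. Let $Z\subset\R^n$ be compact, and let $u:Z\to S_\delta$ and $h:Z\to\R$ be continuous with $|h-J\circ u|\le r_0$. Then there is a continuous $\tilde u:Z\to\U(y)$ such that $J\circ\tilde u=h$, and $\tilde u=u$ wherever $h=J\circ u$.
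\end{prop}

\begin{proof}
Let $r_k=(1-c/2)^kr_0$, with $r_0\le1$ so small that $C\sqrt{r_0}\le c/2$ and $C\sum_k\sqrt{r_k}\le\delta$. Put $\zeta=(0,h)$ and $u_0=u$. Repeated use of Lemma \ref{lem:step} gives continuous maps $u_k$ with
\[
|\zeta-\varphi(u_k)|\le r_k,\qquad\|u_{k+1}-u_k\|\le C\sqrt{r_k}.
\]
The second bound keeps every $u_k$ within $\delta$ of $u_0$, hence in $\mathcal N_\delta$, so the induction continues. It also shows that $u_k$ converges uniformly to a continuous map $\tilde u:Z\to\mathcal N_\delta$, and $\varphi(\tilde u)=(0,h)$. Since $F(\tilde u)\in U$, this means that $F(\tilde u)=y$ and $J(\tilde u)=h$. At a point where $h=J\circ u$, all the corrections vanish.
\end{proof}

\section{The fibration property}\label{sec:serre}

The following statement contains \cite[Theorem 20]{ABL}.

\begin{thm}\label{thm:serre}
Let $X$ be a compact subset of a Euclidean space. Let $u_0:X\to S_0$ be continuous, and let $h_t:X\to[E_1,E_2]$, $t\in I$, be a homotopy with $h_0=J\circ u_0$. Then $u_0$ extends to a homotopy $u_t:X\to S_0$ with $J\circ u_t=h_t$, such that $u_t(\theta)$ is constant in $t$ whenever $h_t(\theta)$ is. In particular $J:S_0\to[E_1,E_2]$ is a Serre fibration.
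\end{thm}

\begin{proof}
Choose $n$ with $X\times I\subset\R^n$, and take $r_0$ from Proposition \ref{prop:implicit}. Choose $0=t_0<\dots<t_k=1$ such that $|h_t-h_{t_i}|\le r_0$ for $t\in[t_i,t_{i+1}]$. Once $u_{t_i}$ is defined, apply the proposition on $Z=X\times[t_i,t_{i+1}]$ to the maps $(\theta,t)\mapsto u_{t_i}(\theta)$ and $(\theta,t)\mapsto h_t(\theta)$. The result takes values in $S_0$, and it equals $u_{t_i}(\theta)$ wherever $h_t(\theta)=h_{t_i}(\theta)$, in particular at $t=t_i$. It therefore extends the homotopy to $[0,t_{i+1}]$.
\end{proof}

\subsection{Proof of the deformation lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $u_0=\mu\circ f$ and $X'=\{J\circ f\ge E_1\}$. By \eqref{eq:controls}, $u_0$ maps the compact set $X'$ into $S_0$. On $X'$, use Theorem \ref{thm:serre} to lift the homotopy
\[
h_t=(1-t)\,J\circ f+tE_1
\]
to a homotopy $u_t$. It is stationary where $J\circ f=E_1$, so it extends continuously to $X$ by $u_t=u_0$ on $\{J\circ f\le E_1\}$. By \eqref{eq:controls}, $f_t(\theta)=\gamma_{u_t(\theta)}$ has all the required properties.

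Taking for $X$ a disk of any dimension $k\ge0$, we see that every map $(D^k,\partial D^k)\to(\Omega(y)^{E_2},\Omega(y)^{E_1})$ is homotopic, relative to the boundary, to a map into $\Omega(y)^{E_1}$. So the inclusion is a weak homotopy equivalence. Finally, (H2) remains true when $E_1$ is replaced by any $E\in[E_1,E_2]$.
\end{proof}

\section{An application}\label{sec:appl}

The minimax principle \cite[Theorem 2]{ABL} gives normal geodesics with energy arbitrarily close to a minimax value. Proposition \ref{prop:implicit} shows that the value itself is attained.

\begin{cor}[Minimax principle]
Let $X$ be a nonempty compact manifold and $f:X\to\Omega(y)$ a continuous map. Let $E$ be the infimum of $\max_XJ\circ g$ over the maps $g$ homotopic to $f$. If $\Omega(y)^E$ contains no Goh curve, then $\Omega(y)$ contains a normal geodesic of energy $E$.
\end{cor}

\begin{proof}
Otherwise (H1) and (H2) hold with $E_1=E_2=E$. Choose $n$ with $X\times I\subset\R^n$, take $\delta$ and $r_0$ as in Section \ref{sec:implicit}, and put $\eta=\min\{\delta,r_0/2\}$. Pick $g$ homotopic to $f$ with $J\circ g\le E+\eta$. On $\{J\circ g\ge E-\eta\}\times I$, apply Proposition \ref{prop:implicit} to $u=\mu\circ g$ and $h=(1-t)\,J\circ g+t(E-\eta)$. As in the proof of Theorem \ref{thm:main}, this deforms $g$ into $\Omega(y)^{E-\eta}$, which contradicts the definition of $E$.
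\end{proof}

\end{document}
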